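\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}

\newlist{conditions}{enumerate}{1}
\newlist{iconditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*),itemsep=0pt}
\setlist[iconditions]{label=\normalfont(\roman*),itemsep=0pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Hartogs-type theorems\\ in real algebraic geometry}
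\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilski, Bochnak and Kucharz showed that a function on a connected nonsingular
real algebraic set $X$, with $\dim X\geq 2$, is regular as soon as it is regular
on the algebraic circles in $X$ that are nonsingular or have a single
singularity of type $x^p=y^q$. For $\dim X\geq 3$ they showed that nonsingular
algebraic $2$-spheres can be used instead. We give an elementary proof of both
results in their most general form, which concerns arbitrary open subsets of an
irreducible $X$. The curves and surfaces that we need are given by explicit
equations. Rationality of the function is obtained by linear algebra, and
regularity by comparing two initial forms.
\end{abstract}

\section{Introduction and main results}\label{sec:1}

The aim of this note is to give a short and self-contained proof of the theorems
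of Bilski, Bochnak and Kucharz \cite{BBK} on testing regularity of a function
along curves or surfaces. The statements below are theirs and keep their
numbering. Our contribution is the proof, which occupies Sections \ref{sec:2}
and~\ref{sec:3}.

Our terminology for real algebraic sets is that of \cite{BCR}, and topological
terms refer to the Euclidean topology. A function $f$ on a subset $Z$ of $\R^n$
is \emph{regular} if $f=P/Q$ for some polynomials $P,Q$ such that $Q$ has no zero
in $Z$. It is \emph{real analytic} if, near each point of $Z$, it is the
restriction of a real analytic function on an open subset of $\R^n$. For an
algebraic set $Z\subset\R^n$, we write $Z^{\CB}$ for its Zariski closure in
$\CB^n$.

Let $X\subset\R^n$ be an irreducible nonsingular algebraic set of dimension
$m\geq2$. For primes $p<q$, put
\[
D_{p,q}=\{u\in\R^m: u_1^p=u_2^q,\ u_3=\dots=u_m=0\}.
\]
An algebraic curve $C\subset X$ is a \emph{$(p,q)$-curve} if it has exactly one
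singular point $a$, and the complexification of some real analytic
diffeomorphism-germ $\sigma\colon(X,a)\to(\R^m,0)$ carries $(C^{\CB},a)$ onto
$(D_{p,q}^{\CB},0)$. Such a curve is a $\mathcal C^k$ submanifold when $pk<q$.

\subsection{Main results (connected case)}

\begin{theorem}\label{th:1}
Let $X\subset\R^n$ be a connected nonsingular algebraic set of dimension at
least~$2$, and let $k\geq1$ be an integer. A function $f\colon X\to\R$ is regular
if and only if it is regular on each algebraic curve in $X$ which is
homeomorphic to a circle and which is nonsingular or a $(p,q)$-curve with $pk<q$.
\end{theorem}

\begin{theorem}\label{th:2}
Let $X\subset\R^n$ be a connected nonsingular algebraic set of dimension at
least~$3$. A function $f\colon X\to\R$ is regular if and only if it is regular on
each nonsingular algebraic surface in $X$ homeomorphic to the $2$-sphere.
\end{theorem}

\subsection{Main results (general case)}

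The sharper statements involve the following families.

\begin{notation}
Let $U$ be a nonempty open subset of an irreducible nonsingular algebraic set
$X\subset\R^n$, and let $k\geq1$ be an integer.
\begin{iconditions}
\item $\SC_d(U)$ consists of the irreducible nonsingular $d$-dimensional
algebraic sets $S\subset U$ that are homeomorphic to the $d$-sphere. When $U$ is
disconnected, $S$ may also be homeomorphic to a disjoint union of two
$d$-spheres.
\item $\FC^k(U)$ consists of the $(p,q)$-curves $C\subset U$, with $pk<q$, that
are homeomorphic to a circle.
\item Fix affine coordinates $(x,y)$ on each affine $2$-plane in $\R^n$. Then
$\HC^k(\R^n)$ and $\GC^k(\R^n)$ consist, respectively, of all translates within
these planes of the curves
\[
x^p-y^q=0\qquad\text{and}\qquad x^p-y^q+x^{2q}+y^{2q}=0,
\]
where $p,q$ are primes with $pk<q$.
\end{iconditions}
A \emph{Euclidean $d$-sphere} (a \emph{Euclidean circle} if $d=1$) is a round
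sphere of positive radius in an affine $(d+1)$-plane of $\R^n$.
\end{notation}

\begin{theorem}\label{th:4}
For $k\geq1$ and $n\geq2$, these properties of a function $f\colon\R^n\to\R$ are
equivalent:
\begin{conditions}
\item $f$ is regular.
\item $f$ is regular on all irreducible algebraic curves.
\item $f$ is regular on all Euclidean circles and all members of $\GC^k(\R^n)$.
\item $f$ is regular on all Euclidean circles and real analytic on all members
of $\GC^k(\R^n)$.
\item $f$ is regular on all lines parallel to a coordinate axis and all members
of $\HC^k(\R^n)$.
\item $f$ is regular on all lines parallel to a coordinate axis and real
analytic on all members of $\HC^k(\R^n)$.
\end{conditions}
\end{theorem}

\begin{theorem}\label{th:5}
Let $U$ be a nonempty open subset of an irreducible nonsingular algebraic set
$X\subset\R^n$ of dimension at least $2$. For $k\geq1$, these properties of a
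function $f\colon U\to\R$ are equivalent:
\begin{conditions}
\item $f$ is regular.
\item $f$ is regular on all irreducible algebraic curves contained in $U$.
\item $f$ is regular on all members of $\SC_1(U)$ and of $\FC^k(U)$.
\item $f$ is regular on all members of $\SC_1(U)$ and real analytic on all
members of $\FC^k(U)$.
\end{conditions}
\end{theorem}

\begin{theorem}\label{th:6}
For $n\geq3$, a function $f\colon\R^n\to\R$ is regular if and only if it is
regular on all Euclidean $2$-spheres.
\end{theorem}

\begin{theorem}\label{th:7}
Let $U$ be a nonempty open subset of an irreducible nonsingular algebraic set
$X\subset\R^n$ of dimension at least $3$. A function $f\colon U\to\R$ is regular
if and only if it is regular on all members of $\SC_2(U)$.
\end{theorem}

A connected nonsingular algebraic set is irreducible, so Theorems \ref{th:1}
and~\ref{th:2} follow from Theorems \ref{th:5} and~\ref{th:7} with $U=X$.

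\begin{remark}
The proof in \cite{BBK} takes rationality of $f$ on $U$ from \cite{KK}, and then
shows that $f$ is analytic by means of the criteria of \cite{BKK,BS}. Its
$(p,q)$-curves are produced using Noether normalization, polynomial
approximation and tubular neighborhoods. The passage from curves to surfaces
requires, in addition, resolution of singularities and Malgrange's results on
ideals of smooth functions. None of these tools appears below, for three reasons.
\begin{iconditions}
\item If a rational function is not regular at a point, then this is already
visible on two initial forms restricted to one tangent $2$-plane
(Proposition~\ref{prop:regular}). This handles all dimensions, and both curves
and surfaces, at once.
\item In suitable orthonormal coordinates $z$ on $\R^n$, the equation
$z_2^q-z_1^p=M\norm{z}^{2q}$, with $M$ large, cuts out the required
$(p,q)$-curve on a linear section of $X$ (Lemma~\ref{lem:cusp}).
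\item An inversion followed by a projection turns small spheres in $X$ into
affine subspaces (Lemma~\ref{lem:inversion}). This reduces rationality to linear
algebra along lines, whatever the number of components of $U$
(Proposition~\ref{prop:rational}).
\end{iconditions}
\end{remark}

\begin{remark}
Several ingredients have earlier sources. Testing on cusps of high multiplicity
is the idea of \cite{BBK}, and so is the change of coordinates by extraction of
roots in Lemma~\ref{lem:cusp}; see \cite{Kol} for a related use of monomial
curves. Inversion is applied to such problems in \cite{BBK,BKK}, and \cite{BKK}
contains a local analytic form of our map $\lambda$. Lemma~\ref{lem:box} adapts
the classical determinant argument for separately rational functions \cite{BM},
in a form close to \cite{Ban,GG}. Regularity is tested on planes or surfaces in
\cite{GG,KKK}, and in \cite{GG} a plane is selected by division with remainder,
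as in Lemma~\ref{lem:plane}. Restricting a power series to a subspace that is
generic over its field of coefficients is also a known device; see
\cite[Lemmas 2.6 and 2.7]{JK}.
\end{remark}

Section~\ref{sec:2} contains the regularity criterion and the two
constructions. In Section~\ref{sec:3} we establish rationality and deduce the
theorems.

\section{Rational functions along cusps}\label{sec:2}

From now on, $X\subset\R^n$ is an irreducible nonsingular algebraic set of
dimension $m\geq2$, and $U\subset X$ is nonempty and open. Besides the analytic
implicit function theorem and Baire's theorem, we use Krull's theorem that
$\bigcap_j\mf^j=0$ in a Noetherian local ring with maximal ideal $\mf$
\cite[Corollary~10.20]{AM}, and the following basic facts
\cite[\S\S2.8, 3.3]{BCR}. Nonempty open subsets of $X$ are Zariski dense. A
nonsingular point of an algebraic set lies on only one irreducible component.
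The zero set in $X$ of $c$ polynomials is nonsingular of dimension $m-c$ at each
of its points where their differentials on $X$ are independent.

We say that a rational function $\Phi$ on $X$ \emph{represents} a function $f$
on $U$ if $Hf=G$ at all points of $U$, for \emph{every} expression $\Phi=G/H$
with polynomials $G,H$ and $H|_X\not\equiv0$.

Let $a\in X$, let $L$ be a $2$-dimensional vector subspace of $T_aX$, and let
$p<q$ be primes. We say that a set $Z\subset X$ \emph{contains a $(p,q)$-cusp at
$(a,L)$} if there is an analytic map-germ $\gamma\colon(\R^2,0)\to(X,a)$ such
that $d_0\gamma(\R^2)=L$ and $\gamma(t^q,t^p)\in Z$ for all $t$ near $0$.

\begin{proposition}\label{prop:regular}
Let $f\colon U\to\R$ be represented by a rational function. Suppose that for
each $a\in U$, each $2$-plane $L\subset T_aX$ and each integer $N$, the function
$f$ is real analytic on some subset of $U$ that contains a $(p,q)$-cusp at
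$(a,L)$ with $p>N$. Then $f$ is regular.
\end{proposition}

\subsection{Initial forms}

The \emph{initial form} of a nonzero analytic function-germ is the lowest
nonzero homogeneous part of its Taylor series. Its degree is the \emph{order} of
the germ; the zero germ has infinite order.

\begin{lemma}\label{lem:plane}
Let $g,h$ be homogeneous polynomials on $\R^m$ such that $h\neq0$ and $h$ does
not divide $g$. Then there is a $2$-dimensional vector subspace $L$ such that
$h|_L\neq0$ and $h|_L$ does not divide $g|_L$.
\end{lemma}

\begin{proof}
Choose linear coordinates with $h(0,\dots,0,1)\neq0$. Division with respect to
the last variable $u_m$ gives $g=ch+r$, where $r\neq0$ and
$\deg_{u_m}r<\deg h$. Pick $\nu\in\R^{m-1}\setminus\{0\}$ such that the
polynomial $r(\nu,u_m)$ is nonzero. Then $h(\nu,u_m)$, which has degree
$\deg h$, does not divide $g(\nu,u_m)$. Let $L$ be spanned by $(\nu,0)$ and
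$(0,\dots,0,1)$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $p<q$ be primes. An analytic germ $\psi(x,y)$ with $\psi(t^q,t^p)\equiv0$
has order at least $p$.
\end{lemma}

\begin{proof}
Let $i+j<p$. If $qi'+pj'=qi+pj$ with $i',j'\geq0$, then $i'\equiv i\pmod p$ and
$j'\equiv j\pmod q$. Hence $i'\geq i$ and $j'\geq j$, which forces
$(i',j')=(i,j)$. So the coefficient of $x^iy^j$ in $\psi$ equals that of
$t^{qi+pj}$ in $\psi(t^q,t^p)$, and is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Let $\Phi=G/H$ represent $f$, and fix $a\in U$. Let $\OC$ be the Noetherian local
ring of those rational functions on $X$ that admit a denominator not vanishing
at $a$. Its maximal ideal $\mf$ is generated by affine functions $u_1,\dots,u_m$
that form local coordinates on $X$ at $a$. Thus $\mf^j$ consists of the elements
of $\OC$ of order at least $j$.

We claim that $\Phi\in\OC$. Suppose not, so that $G\notin H\OC$. By Krull's
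theorem for $\OC/H\OC$, the orders of the elements $G-wH$, $w\in\OC$, are
bounded. Choose $w$ for which this order takes its largest value $N$. Let $g$
and $h$ be the initial forms of $G-wH$ and $H$, viewed as polynomials on $T_aX$.
Then $h$ does not divide $g$: if $g=ch$, replacing $w$ by $w+c(u_1,\dots,u_m)$
would raise the order. Let $L\subset T_aX$ be given by Lemma~\ref{lem:plane}.

Apply the hypothesis to $a$, $L$ and $N$. We get a germ $\gamma$ with
$d_0\gamma(\R^2)=L$, primes $q>p>N$, and an analytic function $F$ near $a$ that
agrees with $f$ at the points $\gamma(t^q,t^p)$. Since $Hf=G$, the germ
$(G-FH)\circ\gamma$ has order greater than $N$ by Lemma~\ref{lem:order}. In the
identity
\[
(G-wH)\circ\gamma=(G-FH)\circ\gamma+\bigl((F-w)\circ\gamma\bigr)\,(H\circ\gamma),
\]
the left side has initial form $g\circ d_0\gamma$, of degree $N$, because
$g|_L\neq0$. This is therefore also the initial form of the product on the
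right. It is thus divisible by the initial form $h\circ d_0\gamma$ of
$H\circ\gamma$, contrary to the choice of $L$. The claim follows.

For each $a\in U$ we now have polynomials $G_a,H_a$ with $H_a(a)\neq0$ and
$H_af=G_a$ on $U$. By Hilbert's basis theorem, finitely many of the $H_a$ have no
common zero in $U$. Summing over these gives $f=\sum G_aH_a/\sum H_a^2$.
\end{proof}

\subsection{Small curves and spheres}

\begin{lemma}\label{lem:cusp}
Let $a\in U$, let $L\subset T_aX$ be a $2$-plane, and let $p<q$ be odd primes.
Then there is a $(p,q)$-curve $C\subset U$ that is homeomorphic to a circle and
contains a $(p,q)$-cusp at $(a,L)$.
\end{lemma}

\begin{proof}
Choose orthonormal affine coordinates $z$ on $\R^n$ in which $a=0$,
$T_aX=\R^m\times\{0\}$ and $L=\R^2\times\{0\}$. For $M>0$, set
\[
Y=\{z\in X:z_3=\dots=z_m=0\},\qquad
C=\{z\in Y: z_2^q-z_1^p=M\norm{z}^{2q}\}.
\]
Near $0$, the functions $z_1,\dots,z_m$ are coordinates on $X$, and the other
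$z_i$ have order at least~$2$. We use $(x,y)=(z_1,z_2)$ to identify a small
neighborhood of $0$ in $Y\cap U$ with a closed disc $\Delta$ centered at $0$. On
$\Delta$, the function $\rho=\norm{z}^2$ has initial form $x^2+y^2$. After
shrinking $\Delta$ we have
\begin{equation}\label{eq:euler}
qx\rho_x+py\rho_y-p\rho>0\quad\text{on }\Delta\setminus\{0\},
\end{equation}
since the left side has initial form $(2q-p)x^2+py^2$. The function
$\theta=(z_2^q-z_1^p)/\norm{z}^{2q}$ satisfies
$|\theta|\leq\norm{z}^{-q}+\norm{z}^{p-2q}$. We can therefore fix $M$ so large
that $\theta<M$ on $Y\setminus\operatorname{int}\Delta$. Then $C$ is a compact
subset of $\operatorname{int}\Delta$.

Parametrize $\Delta\setminus\{0\}$ diffeomorphically by
$(x,y)=(r^q\alpha,r^p\beta)$, where $0<r\leq1$ and
$(\alpha,\beta)\in\partial\Delta$. Then
\[
\theta=(\beta^q-\alpha^p)\,(r^p/\rho)^q.
\]
The quotient $r^p/\rho$ has negative $r$-derivative by \eqref{eq:euler}, and it
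tends to $\infty$ as $r\to0$ because $\rho=O(r^{2p})$. So the equation
$\theta=M$ has a solution $r$ exactly when $\beta^q>\alpha^p$. The solution is
then unique, and $\partial\theta/\partial r\neq0$ there. As $p$ and $q$ are odd,
the condition $\beta^q>\alpha^p$ defines an open half of the circle
$\partial\Delta$. Hence $C\setminus\{0\}$ consists of nonsingular points and is
homeomorphic to an open interval. Its one-point compactification $C$ is a circle.

It remains to examine the origin. A monomial of degree at least $2q$ is
divisible by $x^{p+1}$ or by $y^{q+1}$. So $M\rho^q=x^p\mu-y^q\nu$ for some
analytic germs $\mu(x,y)$, $\nu(x,y)$ vanishing at $0$, and the equation of $C$
in $Y$ becomes $x^p(1+\mu)=y^q(1+\nu)$. The chart
\[
\sigma=\bigl(z_1(1+\mu)^{1/p},\ z_2(1+\nu)^{1/q},\ z_3,\dots,z_m\bigr)
\]
of $X$ at $0$ thus transforms the equations of $C$ into those of $D_{p,q}$, over
$\R$ and over $\CB$. It follows that $C$ contains a $(p,q)$-cusp at $(a,L)$, with
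$\gamma=\sigma^{-1}|_{\R^2\times\{0\}}$, and that the complexification of
$\sigma$ maps $(C^{\CB},0)$ into
$D^{\CB}_{p,q}=\{(t^q,t^p,0,\dots,0):t\in\CB\}$. The image is the whole germ
$(D^{\CB}_{p,q},0)$, since a polynomial vanishing on $C$ vanishes at
$\gamma(t^q,t^p)$ for small real $t$, hence for small complex $t$. In particular
$0$ is a singular point of $C$, and $C$ is a $(p,q)$-curve.
\end{proof}

For $a\in X$, let $\pi_a\colon\R^n\to\R^m$ be the orthogonal projection onto
$T_aX$ followed by a linear isometry $T_aX\to\R^m$. For a nonempty finite set
$A\subset U$, define
\[
\lambda\colon X\setminus A\to\R^m,\qquad
\lambda(x)=\sum_{a\in A}\frac{\pi_a(x-a)}{\norm{x-a}^2}.
\]

\begin{lemma}\label{lem:inversion}
If $\kappa$ is large and $E=\{v\in\R^m:\norm{v}>\kappa\}$, then the following
hold.
\begin{iconditions}
\item The set $A\cup\lambda^{-1}(E)$ is a disjoint union of open neighborhoods
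$V_a\subset U$ of the points $a\in A$, and $\lambda$ restricts to an analytic
diffeomorphism $V_a\setminus\{a\}\to E$. Its inverse $\varphi_a$ satisfies
$\varphi_a(v)\to a$ as $\norm{v}\to\infty$.
\item For each affine $d$-plane $\Lambda\subset E$, $d\geq1$, the set
$S(\Lambda)=A\cup\lambda^{-1}(\Lambda)$ is a nonsingular algebraic set, and each
$S(\Lambda)\cap V_a$ is homeomorphic to the $d$-sphere. If $A=\{a\}$, then
$\pi_a(T_aS(\Lambda))$ is the vector subspace parallel to $\Lambda$.
\end{iconditions}
\end{lemma}

\begin{proof}
(i) Write $\lambda=\pi/\rho$, where $\rho=\prod_{a\in A}\norm{x-a}^2$ and $\pi$
is a polynomial map. At $a\in A$, the map $\pi$ vanishes and its differential is
a positive multiple of $\pi_a$. So $u=\pi(x)$ identifies a small neighborhood
$W_a\subset U$ of $a$ with a closed ball centered at $0$. We take the $W_a$
disjoint. In the chart $u$, the initial form of $\rho$ is a positive definite
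quadratic form. Writing $u=r\omega$ with $\norm{\omega}=1$, and shrinking $W_a$,
we get $r\,\partial\rho/\partial r>\rho$ for $r>0$. Now
\[
\lambda=(r/\rho)\,\omega,
\]
where $r/\rho$ has negative $r$-derivative and tends to $\infty$ as $r\to0$,
uniformly in $\omega$. Since $\norm{\lambda(x)}\leq\sum_a\norm{x-a}^{-1}$, we
have $\norm{\lambda}\leq\kappa$ outside the interiors of the $W_a$ when $\kappa$
is large. This gives (i), with $V_a=\{a\}\cup(W_a\cap\lambda^{-1}(E))$.

(ii) Let $\Lambda=\tau^{-1}(c)$, where $\tau\colon\R^m\to\R^{m-d}$ is linear and
surjective. Then $S(\Lambda)$ is the zero set in $X$ of the polynomial map
$\tau\circ\pi-\rho c$. This map is a submersion along $\lambda^{-1}(\Lambda)$
by~(i), and its differential at $a\in A$ is a positive multiple of
$\tau\circ\pi_a$. This yields nonsingularity and the tangent space. By (i),
$S(\Lambda)\cap V_a$ is homeomorphic to the one-point compactification
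of~$\Lambda$.
\end{proof}

\section{Proofs of the theorems}\label{sec:3}

Call $A\subset U$ \emph{admissible} if it has one element, or if it has two
elements and $U$ is disconnected. For each admissible $A$, fix $E$ as in
Lemma~\ref{lem:inversion}. The resulting sets $S(\Lambda)$ will be called
\emph{test curves} if $d=1$ and \emph{test surfaces} if $d=2$. When $X=U=\R^n$,
the map $\lambda$ is an inversion followed by an isometry, so these sets are
Euclidean circles and Euclidean $2$-spheres.

\begin{lemma}\label{lem:test}
If $f\colon U\to\R$ is regular on all members of $\SC_d(U)$, where $d=1$ or $2$,
then it is regular on all test curves or test surfaces, respectively.
\end{lemma}

\begin{proof}
The irreducible components of the nonsingular set $S(\Lambda)$ are disjoint.
Hence $S(\Lambda)$ is either a member of $\SC_d(U)$ or a disjoint union of two
members $S_1,S_2$. In the second case, write $f=P_i/Q_i$ on $S_i$ with $Q_i$
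nowhere zero there, and let $w_i$ be a polynomial with zero set $S_i$. Then
$f=(w_2P_1+w_1P_2)/(w_2Q_1+w_1Q_2)$ on $S_1\cup S_2$.
\end{proof}

\subsection{Testing on curves}

A \emph{box} is a product of nonempty open intervals, and its \emph{segments} are
its nonempty intersections with lines parallel to the axes. We shall use the
following identity principle, which is proved by enlarging a sub-box one side at
a time.
\begin{itemize}
\item[$(*)$] A function on a box that is analytic on every segment, and vanishes
on a nonempty open subset, vanishes identically.
\end{itemize}

\begin{lemma}\label{lem:box}
Let $e_1,e_2,\dots$ be analytic functions on a box $B$, and let
$f\colon B\to\R$. Suppose that on each segment $f$ is a quotient of two finite
linear combinations of the $e_i$, with nowhere vanishing denominator. Then $f$
is analytic on some sub-box of $B$. If the $e_i$ are polynomials, then $f$ is
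regular on some sub-box.
\end{lemma}

\begin{proof}
We use induction on $\dim B$, the case of an interval being clear. The hypothesis
passes to sub-boxes and to coordinate slices. Write $B=I\times B'$, where $I$ is
an interval, and denote points of $B$ by $(t,s)$.

Fix $s_0\in B'$. Select finitely many $e_i$ that are linearly independent on
$I\times\{s_0\}$ and whose span there contains the numerator and the denominator
of $f$. The family formed by these $e_i$ and the products $fe_i$ is linearly
dependent on $I\times\{s_0\}$. Let $g_0,\dots,g_l$ be a minimal dependent
subfamily. By continuity in $t$, there are rational numbers $t_1,\dots,t_l\in I$
such that the matrix $(g_i(t_j,s_0))$ has rank $l$. Put $t_0=t$ and
\[
D(t,s)=\det\bigl(g_i(t_j,s)\bigr)_{0\leq i,j\leq l}=\sum_{i=0}^l c_i(s)g_i(t,s),
\]
where the $c_i$ are the cofactors. Collecting terms, we get $D=Qf-P$, where $P$
and $Q$ are combinations of the selected $e_i$ with coefficients among the
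$\pm c_i(s)$. Then
\begin{equation}\label{eq:det}
D(\cdot,s_0)\equiv0\quad\text{and}\quad Q(\cdot,s_0)\not\equiv0.
\end{equation}
Indeed, the first relation holds because the $g_i(\cdot,s_0)$ are dependent. If
the second failed, then $P(\cdot,s_0)\equiv0$ as well. Independence of the
selected $e_i$ would then give $c_i(s_0)=0$ for all $i$, contradicting the choice
of the $t_j$.

As $s_0$ varies, only countably many triples $(D,P,Q)$ occur. By Baire's theorem,
one of them satisfies \eqref{eq:det} for all $s_0$ in a dense subset of a box
$B''\subset B'$. Applying the induction hypothesis $l$ times, we shrink $B''$ so
that $f(t_1,\cdot),\dots,f(t_l,\cdot)$ are analytic on it. Then $P$ and $Q$ are
analytic on $I\times B''$, and $Q\not\equiv0$ there.

Let $t\in I$. By induction again, $f(t,\cdot)$ is analytic on some sub-box of
$B''$. There $D(t,\cdot)$ is continuous and vanishes on a dense subset, so it
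vanishes identically. By $(*)$, it vanishes on $B''$. Thus $Qf=P$ on
$I\times B''$, and $f$ is analytic on any sub-box on which $Q$ has no zero. For
polynomial $e_i$, the same induction makes $f(t_j,\cdot)$, $P$, $Q$ and finally
$f$ regular on the respective boxes.
\end{proof}

\begin{proposition}\label{prop:rational}
A function $f\colon U\to\R$ that is regular on all test curves is represented by
a rational function.
\end{proposition}

\begin{proof}
In Steps 1--3 we fix an admissible set $A$, use the notation of
Lemma~\ref{lem:inversion}, and find a rational function $\Phi_A$ that represents
$f$ on $\bigcup_{a\in A}V_a$.

\smallskip
\emph{Step 1: a point of analyticity.}
The condition $v+\R\xi\subset E$ is open in $(v,\xi)$, $\xi\neq0$, and it holds
when $v\in E$ and $\xi\perp v$. So for each $v\in E$ there is a basis of $\R^m$
consisting of such vectors $\xi$. With respect to this basis, $v$ lies in a box
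all of whose segments extend to lines in $E$. Call such a box \emph{good}.

On a good box, Lemma~\ref{lem:box} applies to $f\circ\varphi_a$, the $e_i$ being
the monomials in the components of $\varphi_a$. Using it for each $a\in A$ in
turn, we find $v_0\in E$ such that all the $f\circ\varphi_a$ are analytic on an
open ball $\Omega\subset E$ centered at $v_0$.

\smallskip
\emph{Step 2: a generic line.}
Let $K\subset\R$ be the field generated by the Taylor coefficients at $v_0$ of
all the $\varphi_a$ and $f\circ\varphi_a$. Since $K$ is countable, we can choose
$\xi=(1,\xi_2,\dots,\xi_m)$ such that $\xi_2,\dots,\xi_m$ are algebraically
independent over $K$ and $\Lambda=v_0+\R\xi\subset E$. Let $b$ be one of the
points $\varphi_a(v_0)$. As $f$ is regular on $S(\Lambda)$, there are real
polynomials $P,Q$ with $Q(b)\neq0$ and
\[
(Qf-P)\bigl(\varphi_a(v_0+t\xi)\bigr)=0\quad
\text{for all $a\in A$ and all $t$ near $0$.}
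\]
Expanded in powers of $t$, these identities form a homogeneous linear system over
$K(\xi)$ in the finitely many coefficients of $P$ and $Q$. Its real solutions are
spanned by solutions with entries in $K[\xi]$, and one of the latter must satisfy
$Q(b)\neq0$. Hence there are polynomials $\tilde P(\eta,x)$, $\tilde Q(\eta,x)$
over $K$, where $\eta=(1,\eta_2,\dots,\eta_m)$, such that $\tilde Q(\xi,b)\neq0$
and the equality
\begin{equation}\label{eq:generic}
\tilde Q(\eta,x)f(x)-\tilde P(\eta,x)=0,\qquad
x=\varphi_a(v_0+t\eta),\quad a\in A,
\end{equation}
holds for $\eta=\xi$ and $t$ near $0$. The Taylor coefficients in $t$ of the left
side are polynomials in $\eta_2,\dots,\eta_m$ over $K$. They vanish at $\xi$, so
they are zero. Thus \eqref{eq:generic} holds whenever $v_0+t\eta\in\Omega$.

For $t\neq0$ we have $\eta=\eta(x)$, where $\eta(x)$ denotes the vector
$\lambda(x)-v_0$ divided by its first coordinate. This is a rational map on $X$
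that does not depend on $a$. The rational function $\tilde Q(\eta(x),x)$ is
nonzero, since it does not vanish at $\varphi_a(v_0+t\xi)$ when
$\varphi_a(v_0)=b$ and $t\neq0$ is small. Therefore
\[
\Phi_A(x)=\tilde P(\eta(x),x)/\tilde Q(\eta(x),x)
\]
is a rational function on $X$ that agrees with $f$ on a nonempty open subset of
each $V_a$.

\smallskip
\emph{Step 3: propagation.}
Let $\Phi_A=G/H$ be any expression, and let $a\in A$. The function
$(Hf-G)\circ\varphi_a$ is analytic on every line in $E$, and its zero set has
nonempty interior. By $(*)$, this interior contains every good box that it
meets, so it is closed in $E$. Since $m\geq2$, the set $E$ is connected. Hence
$Hf=G$ on $V_a\setminus\{a\}$. The equality also holds at $a$, by continuity of
$f$ on $S(\Lambda)$.

\smallskip
\emph{Step 4: conclusion.}
Rational functions that represent $f$ on overlapping open sets are equal, because
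the overlap is Zariski dense in $X$. So $a\mapsto\Phi_{\{a\}}$ is locally constant
on $U$, and it is constant if $U$ is connected. If $U$ is disconnected, it is
again constant, as $\Phi_{\{a\}}=\Phi_{\{a,a'\}}=\Phi_{\{a'\}}$ for all
$a,a'\in U$. Its value represents $f$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}]
Lines and members of $\HC^k(\R^n)$ are polynomial images of $\R$, hence
irreducible. So (a)$\Rightarrow$(b)$\Rightarrow$(e)$\Rightarrow$(f), and clearly
(a)$\Rightarrow$(c)$\Rightarrow$(d).

Assume (d) or (f). In case (d), $f$ is represented by a rational function by
Proposition~\ref{prop:rational}. In case (f), Lemma~\ref{lem:box} shows that $f$
agrees with a rational function $\Phi$ on some box. Then $\Phi$ represents $f$ on
$\R^n$, by $(*)$ applied to $Hf-G$ for any expression $\Phi=G/H$.

Given $a$, $L$ and primes with $pk<q$, take the corresponding member of
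$\HC^k(\R^n)$ or $\GC^k(\R^n)$ in the plane $a+L$, translated so that the origin
goes to $a$. It contains a $(p,q)$-cusp at $(a,L)$. For $\GC^k(\R^n)$ this is
seen in the local coordinates $x(1+x^{2q-p})^{1/p}$ and $y(1-y^q)^{1/q}$.
Proposition~\ref{prop:regular} now gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:5}]
A member of $\FC^k(U)$ is irreducible, because its nonsingular locus is connected
and dense in it. So (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d).

Assume (d). By Lemma~\ref{lem:test} and Proposition~\ref{prop:rational}, $f$ is
represented by a rational function. Given $a$, $L$ and $N$, choose odd primes
$p>N$ and $q>pk$. Lemma~\ref{lem:cusp} provides a member of $\FC^k(U)$ that
contains a $(p,q)$-cusp at $(a,L)$, and $f$ is real analytic on it. By
Proposition~\ref{prop:regular}, $f$ is regular.
\end{proof}

\subsection{Testing on surfaces}

\begin{proof}[Proof of Theorems \ref{th:6} and \ref{th:7}]
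Only sufficiency needs proof. In Theorem~\ref{th:6} we take $X=U=\R^n$, so that
test surfaces are Euclidean $2$-spheres, and in Theorem~\ref{th:7} we use
Lemma~\ref{lem:test}. In both cases $m\geq3$ and $f$ is regular on all test
surfaces.

Let $\Lambda\subset E$ be a line, and let $v$ be its point closest to $0$. The
hyperplane $v+v^{\perp}$ contains $\Lambda$, lies in $E$, and has dimension at
least $2$. Hence $\Lambda$ lies in an affine $2$-plane contained in $E$. So every
test curve lies in a test surface, and Proposition~\ref{prop:rational} shows that
$f$ is represented by a rational function.

Let $a\in U$, let $L\subset T_aX$ be a $2$-plane, and take $A=\{a\}$. Since
$m\geq3$, some translate $\Pi$ of $\pi_a(L)$ lies in $E$. By
Lemma~\ref{lem:inversion}, $S(\Pi)$ is a nonsingular surface through $a$ with
tangent plane $L$. Taking a local parametrization as $\gamma$, we see that it
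contains a $(p,q)$-cusp at $(a,L)$ for all primes $p<q$. As $f$ is real analytic
on $S(\Pi)$, Proposition~\ref{prop:regular} shows that $f$ is regular.
\end{proof}

\end{document}
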